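\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
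\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ssp}{sp}

\title{Restricted ensembles of the continuum Potts model.\\
A short proof of uniqueness and exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Masi, Merola, Presutti and Vignaud proved that each restricted ensemble of the continuum Potts model with Kac interaction of range $\ga^{-1}$ has a unique DLR measure, and that the influence of the boundary conditions decays exponentially, provided $\ga$ is small. We give a short, self-contained proof. It rests on a Bochner inequality for the birth and death dynamics which takes into account the upper and lower constraints on the particle numbers. The inequality turns the positivity of the mean field Hessian directly into exponential decay, in any volume and on the scale $\ga^{-1}$. No cluster expansion, ground state analysis, Gaussian approximation or finite size condition is needed.
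\end{abstract}

\tableofcontents

\section{Introduction}

The continuum Potts model is a gas of points in $\R^d$, $d\ge2$, carrying spins $s\in\{1,..,S\}$, $S\ge3$, in which two points repel when their spins differ. We take the repulsion to be a Kac potential: the interaction of $x=(r,s)$ and $y=(r',s')$ is
\begin{equation}\label{v}
v(x,y)=(J_\ga*J_\ga)(r-r')\,\one_{s\ne s'},\qquad J_\ga(r)=\ga^dJ(\ga r),
\end{equation}
where $J$ is a smooth, even probability density supported in $|r|\le1/2$.

In mean field, \cite{GMRZ}, each inverse temperature $\beta$ has a chemical potential $\la_\beta$ at which $S$ ordered phases coexist with a disordered one. De Masi, Merola, Presutti and Vignaud, \cite{DMPV,DMPV2}, proved that coexistence survives for small $\ga>0$, using the Pirogov-Sinai scheme in the form given to it by Lebowitz, Mazel and Presutti, \cite{LMP}. The scheme requires control of the restricted ensembles, where the local densities are forced to stay near those of one phase and the excursions to other phases appear as polymers of small weight. This control is the main result of \cite{DMPV}, Theorem 3.1 there, and it is the theorem we reprove.

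The difficulty is that stability of a mean field phase means positivity of a matrix, while the Dobrushin uniqueness condition asks for a bound on the absolute values of its entries. In \cite{DMPV} the gap is bridged by a finite size condition in large boxes. To verify it the authors derive a coarse grained Hamiltonian by cluster expansion, study its constrained ground states, and approximate the fluctuations around them by Gaussian measures. A disagreement percolation built on stopping sets then takes them to arbitrary volumes.

We work in $L^2$, where positivity is the natural hypothesis, and in an arbitrary volume from the start. The proof has three steps.
\begin{itemize}
\item We sum out the polymers. An exchange between two independent copies of the polymer gas shows that this barely changes the first and second differences of the energy.
\item We expand the square of the birth and death generator. The mean field Hessian appears, and an exponential weight gives decay of covariances.
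\item We interpolate between two boundary conditions and obtain the coupling by duality.
\end{itemize}

The tools have a history. The expansion of the squared generator is the Bochner-Bakry-Emery method, applied to birth and death dynamics by Kondratiev and Lytvynov, \cite{KL}, and by Boudou, Caputo, Dai Pra and Posta, \cite{BCDP}. Kondratiev, Kuna and Ohlerich, \cite{KKO}, saw that positive definiteness can replace smallness in it. The closest works are two recent papers on repulsive pair potentials under the condition of \cite{KKO}. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller, \cite{GJMPPS}, deduce uniqueness and spatial mixing from the spectral gap. Chan, \cite{Chan}, proves decay of covariances by combining the Helffer-Sj\"ostrand representation, \cite{HS}, with Combes-Thomas weights, \cite{CT}; our second step is of the same kind. The exchange argument is van den Berg's, \cite{vdB}. Kantorovich duality is used to pass from oscillation estimates to couplings in \cite{CCKR}. The way we lift the Hessian bound through $J_\ga*J_\ga$ is taken from Subsection 5.3 of \cite{DMPV}.

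The results of \cite{KKO,GJMPPS,Chan} do not cover restricted ensembles. Here positivity is available only near one mean field minimizer, so the constraints are essential, and they produce boundary terms in the Bochner identity. Our main addition is the treatment of these terms in Proposition \ref{bochner}. The upper constraint contributes a square. The lower constraint causes a loss, which is recovered from the second order term that one usually discards.

Apart from textbook facts, the only result used without proof is Kantorovich duality. As in the proof given in \cite{DMPV}, the prefactor of the exponential is proportional to the volume of the observed region. The statement printed there does not display this dependence; Remark \ref{prefactor} shows that it cannot be avoided.

\part{Model and main results}

\section{Mean field}

The mean field free energy is
\begin{equation}
F^{\rm mf}(\rho)=\frac12\sum_{s\ne s'}\rho_s\rho_{s'}+\frac1\beta\sum_s\rho_s(\log\rho_s-1)-\la_\beta\sum_s\rho_s,\qquad \rho\in[0,\infty)^S .
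\end{equation}
We fix once and for all a minimizer $\rho$. In \cite{DMPV}, $\la_\beta$ is the coexistence value and $\rho$ is any one of the $S+1$ minimizers, but our proof works for any value of $\la_\beta$.

\begin{lemma}\label{mf}
All the $\rho_s$ are positive and
\begin{equation}\label{mfeq}
\log\rho_s=-\beta\Big(\sum_{s'\ne s}\rho_{s'}-\la_\beta\Big).
\end{equation}
Moreover there is $\kappa\in(0,1]$ such that
\begin{equation}\label{hess}
\beta\sum_{s\ne s'}\xi_s\xi_{s'}\ge-(1-\kappa)\sum_s\frac{\xi_s^2}{\rho_s}\qquad\text{for all }\xi\in\R^S .
\end{equation}
\end{lemma}

Inequality \eqref{hess} says that the Hessian of $F^{\rm mf}$ at $\rho$ is positive definite. This is stated in Section 2 of \cite{DMPV}; a direct proof is in Appendix \ref{app}.

\section{Restricted ensembles}

We recall the setting of Section 3 of \cite{DMPV}. Constants $c$ may change from line to line. Neither they, nor the errors $o(1)$ as $\ga\to0$, nor the meaning of ``$\ga$ small'' depend on regions, configurations, polymer weights or the parameter $t$ below.

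\subsection{Geometrical notions}

Fix $a,\alpha_-,\alpha_+\in(0,1/8)$, which includes the values allowed in \cite{DMPV}. Let
\[
\zeta=\ga^a,\qquad \ell_-=(1+o(1))\ga^{-1+\alpha_-},\qquad \ell_+=(1+o(1))\ga^{-1-\alpha_+},
\]
with $\ga^{-1}/\ell_-$ and $\ga\ell_+$ integers. Then, as $\ga\to0$,
\begin{equation}\label{scales}
\zeta^2\ell_-^d\gg\ga^{-1}+(\ell_+/\ell_-)^d,\qquad \log\ga^{-1}\ll\ga\ell_+\ll\ga^{-1}.
\end{equation}
Let $\mathcal D^{(\ell)}$ be the partition of $\R^d$ into the half-open cubes of the lattice $\ell\mathbb Z^d$. The word \emph{cube} and the letters $C,C'$ are reserved for the elements of $\mathcal D^{(\ell_+)}$. A \emph{region} is a union of cubes, and $N_\La$ is the number of cubes in the region $\La$. Two sets \emph{touch}, written $A\sim B$, if their closures meet.

\subsection{Local equilibrium}

A particle is a pair $x=(r,s)$. We write $\rho_x=\rho_s$, and $dx$ for Lebesgue measure times counting measure. Expressions such as $|x-y|$ and $x\in C$ refer to positions. Adding and removing a particle are denoted by $q+x$ and $q-x$.

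A \emph{cell} $i$ is the product of an element of $\mathcal D^{(\ell_-)}$ with a single spin value $s$, and $n_i(q)$ is the number of particles of $q$ in $i$. The restricted phase space $\cX$ consists of the configurations with $|\ell_-^{-d}n_i-\rho_s|\le\zeta$ in every cell, that is
\begin{equation}
m_i\le n_i(q)\le M_i,\qquad m_i=\lceil(\rho_s-\zeta)\ell_-^d\rceil,\quad M_i=\lfloor(\rho_s+\zeta)\ell_-^d\rfloor .
\end{equation}
The restrictions $q_\La$ of these configurations to a region $\La$ form the space $\cX_\La$. For bounded $\La$ the free measure $\nu$ equals $dx_1\cdots dx_n/n!$ on configurations of $n$ particles.

\subsection{Polymer configurations}

A polymer $\Ga$ consists of a bounded connected region $\ssp(\Ga)$, made of $N_\Ga$ cubes, and a function $\eta_\Ga:\ssp(\Ga)\to\{0,..,S+1\}$ which is constant on the elements of $\mathcal D^{(\ell_-)}$. A polymer touches whatever its support touches. A set $\uG$ of polymers is \emph{compatible} if no two of them touch, and $\cB$ is the space of compatible sets. We call $\cP_\La$ the family of polymers which do not touch $\La^c$.

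Each polymer has a measurable weight $w(\Ga;q)$, $q\in\cX$, with
\begin{equation}\label{wbar}
0\le w(\Ga;q)\le\bar w(\Ga):=e^{-c_{\rm pol}\zeta^2\ell_-^dN_\Ga},
\end{equation}
where $c_{\rm pol}>0$ is fixed. The weight depends only on the particles in a layer of width $\ga^{-1}$ around $\ssp(\Ga)$. We shall only use that it does not depend on the particles in cubes which do not touch $\Ga$.

\subsection{The interpolated Hamiltonian}

Fix $t\in[0,1]$ and $\la$ with $|\la-\la_\beta|\le c\ga^{1/2}$. For $\La$ bounded, $q\in\cX_\La$ and $\bar q\in\cX_{\La^c}$, set
\begin{equation}\label{H}
\begin{split}
H_\La(q|\bar q)={}&t\sum_{x\in q}\Big(\frac12\sum_{y\in q}v(x,y)+\sum_{y\in\bar q}v(x,y)-\la\Big)\\
&+(1-t)\sum_{(r,s)\in q}\Big(\sum_{s'\ne s}\rho_{s'}-\la_\beta\Big).
\end{split}
\end{equation}

\subsection{DLR measures}

The Gibbs measure $G_\La(\cdot|\bar q)$ is the probability proportional to
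\begin{equation}\label{G}
e^{-\beta H_\La(q_\La|\bar q)}\prod_{\Ga\in\uG}w(\Ga;q_\La\cup\bar q)\;\nu(dq_\La),
\end{equation}
where $q_\La\in\cX_\La$ and $\uG$ ranges over the compatible subsets of $\cP_\La$. We regard it as a measure on $\cX\times\cB$ with $q_{\La^c}=\bar q$.

The \emph{trace} $\uG_{\La^c}$ is the collection of the non empty restrictions to $\La^c$ of the polymers of $\uG$. A probability $\mu$ on $\cX\times\cB$ is DLR if it has the following two properties.
\begin{itemize}
\item The Peierls bound: $\mu(\Ga_1,..,\Ga_n\in\uG)\le\prod_j\bar w(\Ga_j)$ for distinct $\Ga_1,..,\Ga_n$.
\item For every bounded region $\La$, the conditional law given $q_{\La^c}$ and $\uG_{\La^c}$ is proportional, on the configurations with these outside data, to
\begin{equation}\label{dlr}
e^{-\beta H_\La(q_\La|q_{\La^c})}\prod_{\Ga\in\uG:\,\Ga\sim\La}w(\Ga;q)\;\nu(dq_\La).
\end{equation}
\end{itemize}

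\subsection{Main result}

Given $(q,\uG)$ and a bounded region $\Delta$, let $\Delta^*$ be the union of $\Delta$ and of all cubes which touch some $\Ga\in\uG$ with $\Ga\sim\Delta$. Put
\[
O_\Delta(q,\uG)=\big(\{\Ga\in\uG:\Ga\sim\Delta\},\;q_{\Delta^*}\big).
\]
Two configurations \emph{agree in} $\Delta$ if they have the same $O_\Delta$. This happens exactly when they agree in every cube of $\Delta$.

\begin{thm}\label{main}
There is $c_0>0$ such that the following holds for all $\ga$ small enough.

{\rm(a)} There is exactly one DLR measure.

{\rm(b)} For any bounded regions $\La\subset\La'$ and any $\bar q'\in\cX_{\La^c}$, $\bar q''\in\cX_{\La'^c}$, there is a coupling $Q$ of $G_\La(\cdot|\bar q')$ and $G_{\La'}(\cdot|\bar q'')$ such that, simultaneously for all regions $\Delta\subset\La$,
\begin{equation}\label{decay}
Q(\text{the two configurations agree in }\Delta)\ge1-\sum_{C\subset\Delta}e^{-c_0\ga\dist(C,\La^c)}.
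\end{equation}
\end{thm}

In particular we get the bound $1-c_1e^{-c_2\dist(\Delta,\La^c)/\ell_+}$ of \cite{DMPV}, with $c_1=N_\Delta$ and with $c_2=c_0\ga\ell_+$, which diverges like $\ga^{-\alpha_+}$.

\begin{remark}\label{prefactor}
The proof in \cite{DMPV} also gives $c_1$ proportional to the volume of $\Delta$, see Subsection 8.4 there. No $c_1$ independent of $\Delta$ is possible. Let $w=\bar w$ on a compatible family containing infinitely many straight rods of each length $n$, and $w=0$ otherwise, so that the allowed rods occur independently. Take $k$ distant rods of $n\ge2$ cubes and let $\Delta$ consist of one end cube of each. Let $\La$ be the union of the cubes at distance less than $(n-1)\ell_+$ from $\Delta$, and take $\La'$ large. None of the $k$ rods occurs under $G_\La$, while under $G_{\La'}$ one of them occurs with probability tending to $1$ as $k\to\infty$. Yet $\dist(\Delta,\La^c)\ge(n-1)\ell_+$, and $n$ is arbitrary.
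\end{remark}

\begin{remark}
We have made explicit some conventions of \cite{DMPV}. The kernel $J$ is even, and the weights are non negative, so that \eqref{G} is a probability. The product in \eqref{dlr} includes the polymers which touch $\La$ from outside, since their weights depend on $q_\La$. Only the polymers which touch $\Delta$ enter the definition of $\Delta^*$.
\end{remark}

\part{Decay of covariances}

\section{Effective Hamiltonians}

\subsection{The polymer gas}

A \emph{chain} from $C$ to $C'$ is a sequence of $n\ge1$ distinct polymers with $C\sim\Ga_1\sim\dots\sim\Ga_n\sim C'$. Let $\tau(C,C')$ be the sum of $\prod_j2\bar w(\Ga_j)$ over all such chains.

\begin{lemma}
For $\ga$ small,
\begin{equation}\label{tau}
\tau(C,C')\le\ga^{2d}e^{-\ga\diam(C\cup C')},\qquad
\sum_{C'}\tau(C,C')\,e^{\ga\diam(C\cup C')/2}\le\ga^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
At most $c^N(S+2)^{N(\ell_+/\ell_-)^d}$ polymers of $N$ cubes touch a given cube $C$. Hence, by \eqref{scales},
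\[
\sum_{\Ga\sim C}2N_\Ga\,e^{N_\Ga/\ga}\,\bar w(\Ga)\le\frac12 .
\]
In a chain, $\Ga_{j+1}$ touches one of the $N_{\Ga_j}$ cubes of $\Ga_j$. Summing first over $\Ga_n$, then over $\Ga_{n-1}$ and so on, we find that the sum of $\prod_j2\bar w(\Ga_j)e^{N_{\Ga_j}/\ga}$ over the chains of length $n$ starting at $C$ is at most $2^{-n}$. If a chain from $C$ to $C'$ has $\sum_jN_{\Ga_j}=N$, then $\diam(C\cup C')\le3\sqrt d\,\ell_+N$, and so $e^{-N/\ga}\le\ga^{2d}e^{-\ga\diam(C\cup C')}$ by \eqref{scales}. This gives the first bound. The second follows because $\ga\ell_+\to\infty$ implies $\sum_{C'}e^{-\ga\diam(C\cup C')/2}\le1$.
\end{proof}

An \emph{activity} is a finitely supported function $z$ on polymers with $0\le z\le\bar w$. It defines a probability on $\cB$,
\[
\pi_z(\uG)=\Xi(z)^{-1}\prod_{\Ga\in\uG}z(\Ga),
\]
where $\Xi(z)$ is the normalization. Deleting $\Ga_1,..,\Ga_n$ preserves compatibility, so $\pi_z$ satisfies the Peierls bound.

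\begin{lemma}\label{swap}
Let $B$ be a region and let $z',z''$ be activities which coincide on the polymers not touching $B$. There is a coupling of $\pi_{z'}$ and $\pi_{z''}$ with the following property. For each cube $C$, except with probability $\sum_{C'\subset B}\tau(C,C')$, the polymers touching $C$ are the same in the two configurations and none of them touches $B$.
\end{lemma}

\begin{proof}
Sample $\si'$ and $\si''$ independently from $\pi_{z'}$ and $\pi_{z''}$. Split $\si'\cup\si''$ into connected components for the relation $\sim$, and let $\mathcal F$ be the set of polymers whose component does not touch $B$. Exchanging $\si'\cap\mathcal F$ with $\si''\cap\mathcal F$ preserves compatibility and the union $\si'\cup\si''$, so it is an involution. It preserves the product measure because $z'=z''$ on $\mathcal F$. Thus $\si'$ and $(\si''\setminus\mathcal F)\cup(\si'\cap\mathcal F)$ form a coupling.

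The stated property holds at $C$ unless $\si'\cup\si''$ contains a chain from $C$ to a cube of $B$. By the Peierls bound, a given chain lies in $\si'\cup\si''$ with probability at most $\prod_j2\bar w(\Ga_j)$.
\end{proof}

\subsection{Summing out the polymers}

From now on $\La$ is a bounded region, $\Om=\cX_\La$ and $D(\cdot)=\dist(\cdot,\La^c)$. For a function $f$ on $\Om$ put
\[
\nabla_xf(q)=f(q+x)-f(q)\quad\text{if }q,\,q+x\in\Om,
\]
and $\nabla_xf(q)=0$ otherwise. If $q$ and $q+x+y$ are in $\Om$, then so are $q+x$ and $q+y$, and we put
\[
\nabla_{xy}f(q)=f(q+x+y)-f(q+x)-f(q+y)+f(q).
\]

Given $\bar q\in\cX_{\La^c}$ and a finite family of polymers $\cP\supset\cP_\La$, define the \emph{effective Hamiltonian}
\begin{equation}\label{W}
W(q)=\beta H_\La(q|\bar q)-\log\Xi(z_q),\qquad z_q(\Ga)=w(\Ga;q\cup\bar q)\one_{\Ga\in\cP},\qquad q\in\Om .
\end{equation}

\begin{prop}\label{eff}
There is $\eta=o(1)$ such that, for $\ga$ small, every effective Hamiltonian satisfies
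\begin{align}
|\nabla_xW(q)+\log\rho_x|&\le\eta&&\text{if }q,\,q+x\in\Om,\label{W1}\\
|\nabla_{xy}W(q)-\beta t\,v(x,y)|&\le4\ga^{2d}e^{-\ga|x-y|}&&\text{if }q,\,q+x+y\in\Om.\label{W2}
\end{align}
If $W'$ and $W''$ correspond to two choices of $(\bar q,\cP)$, then
\begin{equation}\label{W3}
|\nabla_x(W'-W'')(q)|\le e^{-\ga D(x)/2}.
\end{equation}
\end{prop}

\begin{proof}
We start with $H=H_\La(\cdot|\bar q)$, for which $\nabla_{xy}H=tv(x,y)$. Let $x=(r,s)$. In $\sum_{y\in q\cup\bar q}v(x,y)$ replace each term by its average over the cell of $y$. This changes at most $c\ga^{-d}$ terms, each by at most $c\ga^{d+1}\ell_-$. Since $J_\ga*J_\ga$ has integral one, the constraints give
\[
\sum_{y\in q\cup\bar q}v(x,y)=\sum_{s'\ne s}\rho_{s'}+O(\zeta+\ga\ell_-).
\]
By \eqref{H} and \eqref{mfeq}, $\beta\nabla_xH=-\log\rho_x+o(1)$. Therefore changing $\bar q$ changes $\nabla_xH$ by $o(1)$, and not at all if $D(x)>\ga^{-1}$.

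We turn to the polymers. Let $C$ be the cube of $x$, and let $p(z)$ be the $\pi_z$-probability that no polymer touches $C$. The product $p(z_q)\Xi(z_q)$ is the partition function of the polymers not touching $C$, and so it does not depend on the particles in $C$. Hence
\begin{equation}\label{void}
-\nabla_x\log\Xi(z_q)=\log p(z_{q+x})-\log p(z_q).
\end{equation}
We have $p\ge1-\tau(C,C)\ge1-\ga^{2d}$, which gives \eqref{W1}. Since $p\ge1/2$, in the setting of Lemma \ref{swap}
\begin{equation}\label{logp}
|\log p(z')-\log p(z'')|\le2\sum_{C'\subset B}\tau(C,C').
\end{equation}
Apply \eqref{logp} to both terms of \eqref{void}. With $B$ the cube of $y$, the first bound in \eqref{tau} gives \eqref{W2}. For \eqref{W3} take $B=\La^c$, since the activities of the polymers in $\cP_\La$ do not depend on $(\bar q,\cP)$. By the second bound in \eqref{tau}, the polymers contribute at most $4\ga^{2d}e^{-\ga D(x)/2}$.
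\end{proof}

\section{The birth and death dynamics}

\subsection{Notation}

In this section $W$ is any bounded measurable function on $\Om$ which satisfies \eqref{W1} and \eqref{W2}. We call $\mu_W$ the probability on $\Om$ proportional to $e^{-W}\nu$, and $\E$ its expectation. The birth rate is
\[
b_x(q)=e^{-\nabla_xW(q)}\quad\text{if }q,\,q+x\in\Om,
\]
and $b_x(q)=0$ otherwise. Thus $e^{-\eta}\le b_x/\rho_x\le e^{\eta}$ whenever $b_x\ne0$. For $q\in\Om$ the product $b_{xy}(q):=b_x(q)b_y(q+x)$ equals $e^{W(q)-W(q+x+y)}$ if $q+x+y\in\Om$ and vanishes otherwise. It is therefore symmetric in $x,y$. The definition of $\nu$ gives the Georgii-Nguyen-Zessin formula
\begin{equation}\label{gnz}
\E\sum_{x\in q:\,q-x\in\Om}\varphi(x,q-x)=\E\int b_x(q)\,\varphi(x,q)\,dx .
\end{equation}

For each cell $i$ in $\La$ let $L_i=L_i^+-L_i^-$, where
\[
L_i^+f(q)=\int_ib_x(q)\nabla_xf(q)\,dx,\qquad L_i^-f(q)=\sum_{x\in q\cap i}\nabla_xf(q-x),
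\]
and let $L=\sum_iL_i$. By \eqref{gnz} these are bounded operators on $L^2(\mu_W)$, and
\begin{equation}\label{dir}
-\E[F\,L_if]=\cE_i(F,f):=\E\int_ib_x\,\nabla_xF\,\nabla_xf\,dx .
\end{equation}
In particular $-L$ is self-adjoint and non negative. We write $\cE_i(f)=\cE_i(f,f)$.

Finally let $K_{xy}(q)=1-e^{-\nabla_{xy}W(q)}$ if $q+x+y\in\Om$, and $K_{xy}(q)=\beta t\,v(x,y)$ otherwise. Since $0\le v(x,y)\le c\ga^de^{-\ga|x-y|}$, \eqref{W2} implies
\begin{equation}\label{K}
|K_{xy}-\beta t\,v(x,y)|\le c\ga^{2d}e^{-\ga|x-y|},\qquad |K_{xy}|\le c\ga^de^{-\ga|x-y|}.
\end{equation}

\subsection{A Bochner inequality with constraints}

\begin{prop}\label{bochner}
Let $\delta>0$. If $\ga$ is small enough, then for all $f\in L^2(\mu_W)$ and all cells $i,j$ in $\La$,
\begin{equation}\label{B}
\E[L_if\,L_jf]\ge(1-\delta)\one_{i=j}\,\cE_i(f)+\E\int_i\!\int_jK_{xy}\,(b_x\nabla_xf)(b_y\nabla_yf)\,dy\,dx .
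\end{equation}
\end{prop}

\begin{proof}
Write $u_x=\nabla_xf$, $m=m_i$ and $M=M_i$. Double integrals are over $x\in i$, $y\in j$, and the argument $q$ is omitted where possible. Put
\[
e_n=\Big(\E\,\one_{n_i=n}\int_ib_xu_x^2\,dx\Big)^{1/2},\qquad R_{ij}=\E\iint b_{xy}(\nabla_{xy}f)^2\ge0,
\]
so that $\cE_i(f)=\sum_ne_n^2$.

\medskip
\emph{Two births.} If $q+x+y\in\Om$, then $b_xb_y=b_{xy}+K_{xy}b_xb_y$. The only other case with $b_xb_y\ne0$ is $i=j$, $n_i=M-1$. On this event $b_{xy}=0$, and $K_{xy}=0$ because $x$ and $y$ have the same spin, while $(L_i^+f)^2\ge0$. Hence
\[
\E[L_i^+f\,L_j^+f]\ge\E\iint b_{xy}\,u_xu_y+\E\iint K_{xy}(b_xu_x)(b_yu_y).
\]

\emph{A birth and a death.} By \eqref{gnz},
\[
\E[L_i^-f\,L_j^+f]=\E\iint b_{xy}\,u_x\,u_y(q+x),\qquad
\E[L_i^+f\,L_j^-f]=\E\iint b_{xy}\,u_x(q+y)\,u_y .
\]

\emph{Two deaths.} Consider the event that $q$ stays in $\Om$ when one particle is removed from $i$ and another one from $j$. Outside this event $L_i^-f\,L_j^-f$ is zero if $i\ne j$, and a square if $i=j$. On this event we expand the product and apply \eqref{gnz} twice to the terms with distinct particles. If $i=j$, the event is $\{n_i\ge m+2\}$ and there are also diagonal terms, which by \eqref{gnz} contribute $\sum_{n>m}e_n^2$. Hence
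\[
\E[L_i^-f\,L_j^-f]\ge\E\iint b_{xy}\,u_x(q+y)\,u_y(q+x)+\one_{i=j}\big(\cE_i(f)-e_m^2\big).
\]

Where $b_{xy}\ne0$ we have $u_x(q+y)-u_x=u_y(q+x)-u_y=\nabla_{xy}f$. So the four terms containing $b_{xy}$, taken with their signs, add up to $R_{ij}$, and
\[
\E[L_if\,L_jf]\ge R_{ij}+\one_{i=j}\big(\cE_i(f)-e_m^2\big)+\E\iint K_{xy}(b_xu_x)(b_yu_y).
\]
It remains to prove that
\begin{equation}\label{trace}
e_m^2\le\delta\,\cE_i(f)+R_{ii}.
\end{equation}

\emph{The lower constraint.} Let $s$ be the spin of $i$ and let $m\le n\le M-2$. We apply the triangle inequality to $u_x=u_x(q+y)-\nabla_{xy}f$ in the $L^2$ space of the measure $\one_{n_i=n}\,b_{xy}\,\mu_W(dq)\,dx\,dy$ on $\Om\times i\times i$. The squared norms are as follows.
\begin{itemize}
\item That of $u_x$ is at least $e^{-\eta}\rho_s\ell_-^d\,e_n^2$, by integrating $b_y(q+x)$ over $y$.
\item That of $u_x(q+y)$ is $(n+1)e_{n+1}^2$, by writing $b_{xy}=b_y(q)b_x(q+y)$ and using \eqref{gnz} in $y$.
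\item That of $\nabla_{xy}f$ is at most $R_{ii}$.
\end{itemize}
Since $n+1\le(\rho_s+\zeta)\ell_-^d$ and $\ell_-\to\infty$, we obtain
\[
e_n\le(1+o(1))\,e_{n+1}+o(1)\,R_{ii}^{1/2}.
\]
Fix an integer $k\ge3/\delta$. For $\ga$ small we have $M-m>k$, and at most $k$ iterations give $e_m^2\le3e_{m+h}^2+R_{ii}$ for $h=1,..,k$. Averaging over $h$ proves \eqref{trace}.
\end{proof}

\subsection{Convexity with weights}

\begin{prop}\label{weights}
There is $\om\in(0,1/4]$ such that the following holds for $\ga$ small. If $\phi$ takes a constant value $\phi_i$ on each cell $i$ and $|\phi(x)-\phi(y)|\le\om(1+\ga|x-y|)$, then for all $f\in L^2(\mu_W)$
\begin{equation}\label{coer}
\sum_ie^{2\phi_i}\,\E[L_if\,Lf]\ge\frac\kappa2\sum_ie^{2\phi_i}\,\cE_i(f).
\end{equation}
\end{prop}

\begin{proof}
For fixed $q$ put $g(x)=e^{\phi(x)}b_x\nabla_xf$, extended by zero outside $\La$, and
\[
I=\int e^{2\phi(x)}b_x(\nabla_xf)^2dx,\qquad \|g\|^2=\int\frac{g(x)^2}{\rho_x}\,dx\le e^\eta I .
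\]
Multiply \eqref{B} by $e^{2\phi_i}$ and sum over $i,j$. The left hand side of \eqref{coer} is then at least the expectation of
\begin{equation}\label{form}
(1-\delta)I+\iint e^{\phi(x)-\phi(y)}K_{xy}\,g(x)g(y)\,dx\,dy .
\end{equation}
By \eqref{K} and the assumption on $\phi$,
\[
\big|e^{\phi(x)-\phi(y)}K_{xy}-\beta t\,v(x,y)\big|\le c(\om+\ga^d)\,\ga^de^{-\ga|x-y|/2},
\]
with $c$ independent of $\om\le1/4$. By Young's inequality, replacing the kernel in \eqref{form} by $\beta tv$ costs at most $c(\om+\ga^d)\|g\|^2$. Write $g_s=g(\cdot,s)$. Since $J$ is even, \eqref{hess} and Young's inequality give
\begin{align*}
\beta\iint v(x,y)g(x)g(y)\,dx\,dy&=\beta\int_{\R^d}\sum_{s\ne s'}(J_\ga*g_s)(J_\ga*g_{s'})\\
&\ge-(1-\kappa)\sum_s\frac1{\rho_s}\int_{\R^d}(J_\ga*g_s)^2\;\ge\;-(1-\kappa)\|g\|^2 .
\end{align*}
As $t\in[0,1]$, \eqref{form} is at least $(\kappa-\delta-c\om-o(1))I$. We conclude by choosing $\delta$ and $\om$ small.
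\end{proof}

\subsection{Exponential decay}

For a function $F$ on $\Om$, let $\osc_CF$ be the supremum of $|F(q')-F(q'')|$ over the pairs which coincide outside the cube $C$. For every cube put
\begin{equation}
\eps_C=\ga^{-2d}e^{-\om\ga D(C)/2}.
\end{equation}

\begin{thm}\label{compare}
For $\ga$ small, any two effective Hamiltonians $W',W''$ and any bounded Borel function $F$ on $\Om$ satisfy
\begin{equation}\label{est}
|\mu_{W'}(F)-\mu_{W''}(F)|\le\sum_{C\subset\La}\eps_C\osc_CF .
\end{equation}
\end{thm}

\begin{proof}
Let $W=(1-\theta)W'+\theta W''$, $\theta\in[0,1]$, and $U=W'-W''$. The bounds \eqref{W1} and \eqref{W2} are preserved by convex combinations, and
\[
\frac{d}{d\theta}\mu_W(F)=\E[F\,(U-\E U)].
\]
It is enough to bound this covariance by the right hand side of \eqref{est}.

With $\phi=0$, \eqref{coer} reads $L^2\ge\frac\kappa2(-L)$, so the spectrum of $-L$ lies in $\{0\}\cup[\kappa/2,\infty)$. The kernel of $L$ consists of the constants. Indeed $Lf=0$ implies, by \eqref{dir}, that $\nabla_xf=0$ almost everywhere. On the set where $n_i=M_i$ for all $i$, the function $f$ therefore does not depend on any one of the positions, and is constant. Removing particles one at a time, we see that $f$ equals the same constant almost everywhere. Consequently there is $f\in L^2(\mu_W)$ with $-Lf=U-\E U$, and
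\begin{equation}\label{cov}
\E[F\,(U-\E U)]=\sum_i\cE_i(F,f).
\end{equation}

For this $f$ the left hand side of \eqref{coer} equals $\sum_je^{2\phi_j}\cE_j(U,f)$. By the Cauchy-Schwarz inequality,
\[
\sum_je^{2\phi_j}\cE_j(f)\le\frac4{\kappa^2}\sum_je^{2\phi_j}\cE_j(U).
\]
Call $r_j$ the center of the cell $j$. Fix a cell $i$ in the cube $C$ and take $\phi_j=-\om\ga|r_i-r_j|$, which is allowed because $\sqrt d\,\ga\ell_-\le1$. Keep only the term $j=i$ on the left, and use \eqref{W3} on the right. Since $|r_i-r|+D(r)\ge D(C)$,
\[
\cE_i(f)\le c\int_{\R^d}e^{-2\om\ga|r_i-r|}\,e^{-\ga D(r)}\,dr\le c\,\ga^{-d}e^{-\om\ga D(C)} .
\]
On the other hand $\cE_i(F)\le c\,\ell_-^d(\osc_CF)^2$. There are $S(\ell_+/\ell_-)^d$ cells in $C$, so their total contribution to \eqref{cov} is in absolute value at most
\[
c\,(\ell_+/\ell_-)^d\,\ell_-^{d/2}\,\ga^{-d/2}\,e^{-\om\ga D(C)/2}\osc_CF\le\eps_C\osc_CF .\qedhere
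\]
\end{proof}

\part{Couplings and uniqueness}

\section{Construction of the coupling}

\subsection{Coupling the particles}

We use Kantorovich duality in the following form, \cite[Theorem 1.3]{Vil}. Let $\mu',\mu''$ be probabilities on a Polish space and $\mathsf d\ge0$ a lower semicontinuous cost. Then the infimum of $\int\mathsf d\,dQ$ over their couplings equals the supremum of $\mu'(\varphi)-\mu''(\psi)$ over the bounded continuous $\varphi,\psi$ with $\varphi(q')-\psi(q'')\le\mathsf d(q',q'')$.

\begin{lemma}\label{dual}
Let $\mu',\mu''$ be probabilities on $\Om$ with $|\mu'(F)-\mu''(F)|\le\sum_C\eps_C\osc_CF$ for all bounded Borel $F$. Then they have a coupling $Q$ such that $Q(q'_C\ne q''_C)\le2\eps_C$ for every $C\subset\La$.
\end{lemma}

\begin{proof}
As $Q$ varies, the vectors $\big(\eps_C^{-1}Q(q'_C\ne q''_C)\big)_{C\subset\La}$ form a convex subset of $\R^{N_\La}$. Suppose that it misses $(-\infty,2)^{N_\La}$. A separating hyperplane then gives a probability vector $(\xi_C)$ such that
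\[
\int\mathsf d\,dQ\ge2\quad\text{for every coupling }Q,\qquad \mathsf d(q',q''):=\sum_C\xi_C\,\eps_C^{-1}\,\one_{q'_C\ne q''_C}.
\]
Give $\Om=\prod_C\cX_C$ a product Polish topology, for which $\mathsf d$ is lower semicontinuous. By duality there are $\varphi,\psi$ as above with $\mu'(\varphi)-\mu''(\psi)>1$. Put $F(q)=\inf_{q''}\{\psi(q'')+\mathsf d(q,q'')\}$. This function is Borel, being the infimum over $q''$ and over the regions $A\subset\La$ of the continuous functions $q\mapsto\psi(q''_A\cup q_{\La\setminus A})+\sum_{C\subset A}\xi_C/\eps_C$. Moreover $\varphi\le F\le\psi$ and $\osc_CF\le\xi_C/\eps_C$. Hence $1<\mu'(F)-\mu''(F)\le\sum_C\xi_C=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}

\begin{defin}
A probability on $\cX\times\cB$ is a \emph{$\La$-state} if there is a finite family $\cP\supset\cP_\La$ such that the conditional law of $(q_\La,\uG)$ given $q_{\La^c}=\bar q$ is proportional to \eqref{G}, with $\uG$ now ranging over the compatible subsets of $\cP$.
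\end{defin}

If $\La'\supset\La$, then $G_{\La'}(\cdot|\bar q)$ is a $\La$-state with $\cP=\cP_{\La'}$. Part (b) is therefore a special case of the next statement.

\begin{thm}\label{states}
For $\ga$ small, any two $\La$-states have a coupling which satisfies \eqref{decay} with $c_0=\om/4$, for all regions $\Delta\subset\La$.
\end{thm}

\begin{proof}
In a $\La$-state the law of $q_\La$ is a mixture of measures $\mu_W$ with $W$ as in \eqref{W}. Averaging \eqref{est}, we see that Lemma \ref{dual} applies to the two laws of $q_\La$, and it gives a coupling $(q'_\La,q''_\La)$. Complete $q'$ and $q''$ outside $\La$ independently, each according to its conditional law.

Let $B$ be the union of $\La^c$ and of the cubes $C\subset\La$ with $q'_C\ne q''_C$. Then $Q(C\subset B)\le2\eps_C$ for every cube, because $\eps_C\ge1$ outside $\La$. Given the particles, the two polymer configurations must have laws $\pi_{z'}$ and $\pi_{z''}$, whose activities coincide on the polymers not touching $B$. We couple them by Lemma \ref{swap}. This completes the definition of $Q$.

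Suppose that $C\not\subset B$ and that the property in Lemma \ref{swap} holds at $C$. Then $C^*$ contains no cube of $B$, and the two configurations agree in $C$. Using $D(C)\le D(C')+\diam(C\cup C')$ and \eqref{tau}, we get
\[
Q(\text{no agreement in }C)\le2\eps_C+2\sum_{C'}\tau(C,C')\,\eps_{C'}\le3\eps_C .
\]
Either $D(C)=0$ or $D(C)\ge\ell_+$, and in the second case $3\eps_C\le e^{-\om\ga D(C)/4}$ by \eqref{scales}. In both cases the probability is at most $e^{-\om\ga D(C)/4}$. A union bound over $C\subset\Delta$ gives \eqref{decay}.
\end{proof}

\section{The DLR measure}

We now prove Theorem \ref{main}(a). Call an event \emph{local} if it is determined by $O_\Delta$ for some bounded region $\Delta$. The local events form an algebra which generates the $\si$-algebra of $\cX\times\cB$. Fix $\bar q\in\cX$ and boxes $\La_n\uparrow\R^d$ made of cubes, and let $G_n=G_{\La_n}(\cdot|\bar q_{\La_n^c})$.

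\subsection{Existence}

By part (b), for each $\Delta$ the laws of $O_\Delta$ under $G_n$ are a Cauchy sequence in total variation. The limits are consistent, so by Kolmogorov's theorem they define a probability $\mu$ on $\cX\times\cB$. The Peierls bound concerns local events and holds for each $G_n$, so it holds for $\mu$.

Let $T_\La$ be the kernel defined by \eqref{dlr}, set equal to zero where the normalization vanishes. If $\La$ does not touch $\La_n^c$, then $G_nT_\La=G_n$ by \eqref{G}. Let $\Delta$ contain all cubes touching $\La$, and let the event $A$ be determined by $O_\Delta$. The kernel changes only $q_\La$ and the part inside $\La$ of the polymers touching $\La$, with probabilities which depend only on $O_\Delta$. Hence $T_\La\one_A$ is a bounded function of $O_\Delta$. We may thus let $n\to\infty$ in $G_n(T_\La\one_A)=G_n(A)$. This gives $\mu T_\La=\mu$, so $\mu$ is DLR.

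\subsection{Uniqueness}

Let $\mu$ be any DLR measure, let $A$ be determined by $O_\Delta$, and take $\Delta\subset\La_n\subset\La_k$. Call \emph{outer} the polymers of $\uG$ which touch $\La_k^c$. They determine the trace $\uG_{\La_k^c}$. Condition on $q_{\La_k^c}$ and on the outer polymers, and suppose that none of the latter touches $\La_n$. Then their weights do not depend on $q_{\La_n}$, and they do not affect $A$. By \eqref{dlr}, the conditional law of the particles and of the remaining polymers is a $\La_n$-state. Its family $\cP$ consists of the elements of $\cP_{\La_k}$ which touch no outer polymer. Theorem \ref{states} therefore gives
\[
|\mu(A)-G_n(A)|\le N_\Delta\,e^{-c_0\ga\dist(\Delta,\La_n^c)}+\mu(\text{some }\Ga\in\uG\text{ touches both }\La_n\text{ and }\La_k^c).
\]
Only finitely many polymers of $\uG$ touch $\La_n$, and each is bounded, so the last term vanishes as $k\to\infty$. Thus $\mu(A)=\lim_nG_n(A)$ for every local event, and this determines $\mu$. Theorem \ref{main} is proved. \qed

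\part{Appendix}
\appendix

\section{Mean field}\label{app}

We prove Lemma \ref{mf}. The derivative of $u\log u$ at $0$ is $-\infty$, so the minimizer is interior and satisfies the critical point equation \eqref{mfeq}. In the variables $y_s=\beta\rho_s$ this equation implies that $y_s-\log y_s$ does not depend on $s$. The second derivative of $F^{\rm mf}$ at $\rho$ in the direction $\xi$ is
\[
\mathcal Q(\xi)=\Big(\sum_s\xi_s\Big)^2+\sum_s\Big(\frac1{y_s}-1\Big)\xi_s^2\ge0 .
\]
Inequality \eqref{hess} amounts to $\mathcal Q$ being positive definite. Suppose on the contrary that $\mathcal Q(\xi)=0$ for some $\xi\ne0$. By minimality the third derivative vanishes in every such direction:
\begin{equation}\label{third}
\sum_s\xi_s^3/y_s^2=0 .
\end{equation}

The $y_s$ cannot all be smaller than $1$, since $\mathcal Q$ would be positive definite. If one of them equals $1$, then all do, because $y-\log y$ has its only minimum at $1$. In that case the null direction $(2,-1,-1,0,..,0)$ violates \eqref{third}. If $y_s>1$ and $y_{s'}>1$ with $s\ne s'$, then $\mathcal Q$ is negative on the difference of the corresponding basis vectors. So exactly one $y_s$ equals some $A>1$, and the others equal the number $B<1$ defined by $A-\log A=B-\log B$.

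Since $\mathcal Q\ge0$, the vector $\xi$ is in the kernel of the Hessian, that is $(1/y_s-1)\xi_s=-\sum_{s'}\xi_{s'}$ for all $s$. The sum is not zero, and we normalize it to $-1$. Then $\xi_s=y_s/(1-y_s)$, and the normalization and \eqref{third} become
\[
\frac{(S-1)B}{1-B}=\frac1{A-1},\qquad \frac{(S-1)B}{(1-B)^3}=\frac A{(A-1)^3}.
\]
Put $u=\log A$ and $z=1-B$. Dividing the two equations gives $z=(A-1)/\sqrt A=2\sinh(u/2)>u$. On the other hand, the equation $A-\log A=B-\log B$ gives
\[
e^u-1-u=-z-\log(1-z)=\sum_{n\ge2}\frac{z^n}n>e^z-1-z,
\]
so that $u>z$. This contradiction proves the lemma. \qed

\end{document}
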